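\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\title{Outer billiards outside regular and quasi-rational polygons: a continuum of aperiodic orbits, dimension bounds and self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Subject: dynamical systems

\begin{abstract}
For every $N\ne3,4,6$, the outer billiard outside the regular $N$-gon is shown to have a continuum of aperiodic orbits, forming a set of packing dimension at least $2/(\varphi(N)-2)$. For $N\equiv1\pmod4$ and $N\equiv2\pmod8$, an explicit self-similarity is found. It produces the chain of periodic polygons conjectured by Hughes and a set of aperiodic points of Hausdorff dimension greater than $1/2$. The question of Gutkin and Sim\'anyi on quasi-rational tables is answered in part. No computer calculations are used.
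\end{abstract}

\section{Introduction}

Fix a convex polygon $\gamma$, the \emph{table}. For a vertex $a$, let $V_a$ be the open cone of points $p$ such that all other vertices lie strictly to the left of the directed line $pa$.

\begin{Def}
The \emph{outer billiard} is the map $T$ given on each $V_a$ by $Tp=2a-p$.
\end{Def}

\begin{Def}
A point $p\notin\gamma$ is a \emph{boundary} point if one of the iterates $T^kp$, $k\in\mathbb Z$, is undefined. Any other point outside $\gamma$ is \emph{periodic} or \emph{aperiodic} according as its orbit is finite or infinite.
\end{Def}

\begin{Def}
Let $d_j$ be the vertices of the polygon $D=\gamma-\gamma$, and put $R=\{x:\det(d,x)\le1\text{ for all }d\in D\}$. The sides of $R$, taken clockwise, are vectors $t_jd_j$ with $t_j>0$. The table is \emph{quasi-rational} if the $t_j$ are commensurable. A polygon is \emph{rational} if it is an affine image of a lattice polygon.
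\end{Def}

\begin{Def}
Let $\Lambda$ be the group generated by the differences of the vertices of $\gamma$. Let $\mathcal L$ consist of the side lines of $\gamma$ and their translates by vectors of $2\Lambda$. A \emph{triple point} is a point common to three distinct lines of $\mathcal L$.
\end{Def}

Interest in outer billiards goes back to Moser \cite{Mos}. Quasi-rational tables, which include all regular polygons, have only bounded orbits, and rational tables have no aperiodic points \cite{VS,Kol,GS}. For regular $N$-gons there are two \underline{periodicity problems}:
\begin{enumerate}
\item Are there aperiodic points, and how large is the set they form?
\item Is almost every point periodic?
\end{enumerate}

The tables with $N=3,4,6$ are rational. Both problems were solved by means of self-similarity for $N=5$ by Tabachnikov \cite{Tab}, and for $N=8,10,12$ by Rukhovich \cite{R18,R22}; see also \cite{BC}. Our starting point is Theorem 1 of \cite{R18}, a computer-assisted proof that the regular dodecagon has an aperiodic point.

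Belyi, Kanel-Belov, Rukhovich and Timorin \cite{BKRT} later proved that an aperiodic point exists for every $N\ne3,4,6$. They also announce computer-assisted self-similarities for $N=7,9$. They leave open the question of Gutkin and Sim\'anyi \cite{GS}: does every quasi-rational table that is not rational have non-periodic orbits? On the basis of experiments, Hughes \cite{H13,H21} conjectured that for $N=8k+2$ an infinite chain of periodic polygons converges to a vertex of the table, with ratios of consecutive periods tending to $N/2+1$.

We prove three theorems. Below, $\varphi$ is Euler's function.

\begin{Th}\label{T1}
Let $\gamma$ be a regular $N$-gon, $N\ne3,4,6$, and let $s=2/(\varphi(N)-2)$. Then $T$ has a continuum of aperiodic orbits. Moreover, the set of aperiodic points cannot be covered by countably many closed sets of zero $s$-dimensional Hausdorff measure. In particular, its packing dimension and the Hausdorff dimension of its closure are at least $s$.
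\end{Th}

\begin{Th}\label{T2}
Let $n\ge9$, $n\equiv1\pmod4$, and let $\gamma$ be a regular polygon with $n$ or $2n$ sides. Put $\lambda=\tan\frac{\pi}{2n}\tan\frac\pi n$.
\begin{enumerate}
\item The set of aperiodic points has Hausdorff dimension at least
\[
\frac{\log(n+1)}{\log(1/\lambda)}>\frac12 .
\]
\item There is a sequence of open regular $2n$-gons, of diameters proportional to $\lambda^k$, converging to a point. The $k$-th polygon consists of periodic points with periods between $c(n+1)^k$ and $C(n+1)^k$, where $c,C>0$ depend only on $n$.
\end{enumerate}
\end{Th}

\begin{Th}\label{T3}
Let $\gamma$ be quasi-rational and suppose that $\gamma-\gamma$ is not rational. Then there is a bounded invariant polygon $Z$ with the following properties.
\begin{enumerate}
\item The periodic points of $Z$ have unbounded periods, or the aperiodic points of $Z$ have positive area.
\item If there are no triple points, then $Z$ contains a continuum of aperiodic orbits.
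\item If, in addition, the vertices of $\gamma$ have affine coordinates in a real number field of degree $d$, then all conclusions of Theorem \ref{T1} hold with $s=1/(d-1)$.
\end{enumerate}
The assumption on $\gamma-\gamma$ holds whenever $\gamma$ is not rational and has at most two pairs of parallel sides of incommensurable lengths.
\end{Th}

From \cite{BKRT} we take the dynamic Hadwiger invariant, the use of flags, and the idea of discarding invariant polygons built on interval exchanges. No theorem of that paper is assumed. The main additional steps are a formula for the invariant of any quasi-rational table (Lemma \ref{value}), a $2$-adic proof that regular polygons have no triple points (Lemma \ref{triple}), and the self-similarity of Lemma \ref{self}, which extends the case $n=5$ of \cite{Tab}.

We do not solve the second periodicity problem, since our self-similarity describes only some of the orbits. The question of Gutkin and Sim\'anyi remains open for tables with triple points, where we obtain only part 1 of Theorem \ref{T3}, and for tables with rational $\gamma-\gamma$.

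\section{Basic notation and remarks}

The countable family $\mathcal L$ is preserved by the half-turns about the vertices of $\gamma$. Hence every boundary point lies on a line of $\mathcal L$.

Put $F=T^2$. On the \emph{piece} $V_{ab}=V_a\cap T^{-1}V_b$, the map $F$ is the translation by $2(b-a)\in2\Lambda$. In Sections 2--4, a \emph{polygon} is a finite union of bounded convex polygons with sides parallel to sides of $\gamma$. Polygons that differ by finitely many segments are identified.

Choose a unit vector $\mathbf n$ normal to a side of $\gamma$. Let $\mu(W)$ be the total length of the sides of $W$ with inner normal $\mathbf n$, minus the total length of those with inner normal $-\mathbf n$. The function $\mu$ is additive, is invariant under translations, and changes sign under half-turns.

\begin{Def}[\cite{BKRT}]
The \emph{dynamic Hadwiger invariant} of an $F$-invariant polygon $W$ is
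\[
J(W)=\sum_{a,b}\mu(W\cap V_{ab})\otimes2(b-a)\in\mathbb R\otimes_{\mathbb Q}\mathbb R^2 .
\]
\end{Def}

\begin{Def}
An $F$-invariant polygon $W$ is \emph{negligible} if $J(W')=0$ for every $F$-invariant polygon $W'\subset W$.
\end{Def}

Since $J$ is additive, a finite union of negligible polygons is negligible.

\begin{Lm}\label{negl}
An $F$-invariant polygon $W$ is negligible in each of the following cases.
\begin{enumerate}
\item Some positive power of $F$ is the identity on $W$.
\item There are a finite union $H$ of parallel lines, with unit normal $\mathbf h$, and a number $\varepsilon$ smaller than the distances between these lines, such that $W\subset\bigcup_{0<t<\varepsilon}(H+t\mathbf h)$ and $F|_W$ preserves $t$.
\end{enumerate}
\end{Lm}

\begin{proof}
Both conditions pass to invariant subpolygons, so it suffices to prove $J(W)=0$.

In case 1, partition $W$ according to itineraries. The finitely many parts are permuted by $F$. Along each cycle $\mu$ is constant and the translation vectors sum to zero.

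In case 2, cut $W$ into convex polygons, each lying in one piece. Then cut $W$ at all values of $t$ taken at their vertices. Each resulting layer is invariant and consists of trapezoids or triangles $\Delta_i$ spanning its full height. Let $l_i,r_i$ be the left and right lateral sides of $\Delta_i$, and let $v_i$ be its translation vector.

We have $\mu(\Delta_i)=g(r_i)-g(l_i)$ for a translation-invariant function $g$ of segments. Indeed, if $\mathbf n\perp H$, take for $g$ the signed projection to $H$. Otherwise take the suitably signed length for segments orthogonal to $\mathbf n$, and zero for all others.

The polygons $\Delta_i$ and the polygons $\Delta_i+v_i$ tile the same layer. Comparing their sections at a generic value of $t$ gives an equality of formal sums of segments:
\[
\sum_i([r_i]-[l_i])=\sum_i([r_i+v_i]-[l_i+v_i]).
\]
Apply the map $[l]\mapsto g(l)\otimes(\text{midpoint of }l)$. The result is $\sum_i\mu(\Delta_i)\otimes v_i=0$.
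\end{proof}

\section{Restriction of the map}

In this section $\gamma$ is quasi-rational. We recall the necklace construction of \cite{GS,Kol} in the form needed to compute $J$.

Dilate $R$ so that its sides become $2n_jd_j$, with large integers $n_j$. Divide the $j$-th side into $n_j$ equal parts. Denote the division points, corners included, by $z_i$, $i\in\mathbb Z/2k$, in clockwise order. For $x$ strictly between $z_i$ and $z_{i+1}$, let $a_i$ and $b_i$ be the vertices of $\gamma$ at which $\det(x,\cdot)$ is largest and smallest. Then
\[
z_{i+1}-z_i=2(b_i-a_i),\qquad z_{i+k}=-z_i,\qquad a_{i+k}=b_i .
\]
The \emph{necklace} consists of the polygons
\[
P_i=\gamma+z_i,\qquad Q_i=2b_i+z_i-\gamma=2a_i+z_{i+1}-\gamma .
\]
The polygon $Q_i$ touches $P_i$ at $b_i+z_i$ and touches $P_{i+1}$ at $a_i+z_{i+1}$.

\begin{Lm}\label{neck}
The interiors of $P_i$ and $Q_i$ lie in $V_{a_i}$. The polygon $Z$ enclosed between $\gamma$ and the necklace is $T$-invariant, and its sides lie on lines of $\mathcal L$.
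\end{Lm}

\begin{proof}
The cone $V_a$ is a translate of the cone of those $x$ for which $a$ is the unique maximum point of $\det(x,\cdot)$ on $\gamma$. This gives the first claim, except within a bounded distance of the corners of $R$.

The position vector of a corner is parallel to a side of $D$, and hence to a side of $\gamma$. Suppose that the corner is $z_0=(-u,0)$ with $u>0$, and that $\gamma$ spans the heights $[0,w]$. On both sides of $R$ adjacent to $z_0$, the vector $b_i-a_i$ has height $w$. So on these sides $P_i$ spans the heights $[2iw,(2i+1)w]$, and $Q_i$ spans $[(2i+1)w,(2i+2)w]$. The only possible discontinuity of $T$ nearby is at height $0$, with $V_{a_0}$ above it and $V_{a_{-1}}$ below. This proves the first claim.

It follows that $TP_i=Q_{i+k}$ and $TQ_i=P_{i+k+1}$. The description by heights also shows that non-consecutive polygons of the necklace are disjoint, and that each ray extending a side of $\gamma$ meets the necklace in one segment. Thus the necklace separates each of the cones $V_a$ and $TV_a$ into an inner bounded part and an outer unbounded part. The half-turn about $a$ takes the bounded part of $V_a$ to that of $TV_a$. Hence $TZ=Z$.

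Finally, all $z_i$ are congruent modulo $2\Lambda$, and every side of $\gamma$ is parallel to one of them. So the side lines of $P_i$ and $Q_i$ belong to $\mathcal L$.
\end{proof}

\begin{Lm}\label{value}
Let $\mathbf n$ point upwards, and identify horizontal vectors with real numbers. Let $e$ be the length of a horizontal side of $D$, and let $\pm u$, $u>0$, be the horizontal corners of the dilated polygon $R$. Then
\[
J(Z)=4(u\otimes e-e\otimes u).
\]
\end{Lm}

\begin{proof}
Since $TZ=Z$ and half-turns change the sign of $\mu$,
\[
\sum_b\mu(Z\cap V_{ab})=\mu(Z\cap V_a),\qquad \sum_a\mu(Z\cap V_{ab})=-\mu(Z\cap V_b).
\]
Therefore $J(Z)=-4I$, where $I=\sum_c\mu(Z\cap V_c)\otimes c$ and $c$ runs over the vertices of $\gamma$.

Let the lower side of $\gamma$ be $[a,a']$ with $a'=a+e'$, and let the upper side have length $e''$. One of $e',e''$ may be zero, and $e=e'+e''$. Take $z_0=-u$, so that
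\[
a_0=a,\qquad a_{-1}=b_{k-1}=a',\qquad \sum_{i=0}^{k-1}(b_i-a_i)=u .
\]
In the upper half $Q_0,P_1,\dots,Q_{k-1}$ of the necklace, the lower sides face $Z$. In the lower half, the upper sides do. The horizontal sides of $P_0$ and $P_k$ face outwards. Consider the following contributions to $I$.
\begin{itemize}
\item The lower side of $\gamma$ gives $-e'\otimes a'$.
\item Take the ray going left from $a$. Above it, $Z$ extends to the vertex $a'-u$ of $P_0$. Below it, $Z$ extends to the vertex $a'+e'-u$ of $Q_{-1}$. This gives $(u-e')\otimes a-(u-2e')\otimes a'$.
\item The lower sides of $P_1,\dots,P_{k-1}$ give $-e'\otimes\sum_{i=1}^{k-1}a_i$.
\item The upper sides of $Q_k,\dots,Q_{2k-2}$ give $e'\otimes\sum_{i=0}^{k-2}b_i$. The upper side of $Q_{2k-1}=Q_{-1}$ was counted with the ray.
\end{itemize}
The first two items add up to $e'\otimes e'-u\otimes e'$, and the last two to $e'\otimes(u-e')$. The total is $e'\otimes u-u\otimes e'$.

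The remaining horizontal sides form the same list for the picture turned through $\pi$. That turn changes the signs of both tensor factors, so they contribute $e''\otimes u-u\otimes e''$.
\end{proof}

\begin{Lm}\label{nonzero}
If $D$ is not rational, then $J(Z)\ne0$ for some choice of $\mathbf n$.
\end{Lm}

\begin{proof}
Let $u_j$ be the corner between the sides $2n_jd_j$ and $2n_{j+1}d_{j+1}$. Suppose that $J(Z)=0$ for every $\mathbf n$. By Lemma \ref{value}, $u_j=r_j(d_{j+1}-d_j)$ with nonzero rational $r_j$. The equality $u_j-u_{j-1}=2n_jd_j$ then gives $d_{j+1}\in\mathbb Qd_j+\mathbb Qd_{j-1}$ for all $j$. Thus $D$ is rational.
\end{proof}

\section{The search for aperiodic points}

The condition $J(Z)\ne0$ shows that $F$ has infinite order on $Z$. We must still exclude the possibility that all non-periodic motion takes place on the lines of $\mathcal L$. Such behaviour does occur for piecewise isometries \cite{AG}. It is here that triple points matter.

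The lines through the origin parallel to the sides of $\gamma$ divide the plane into finitely many open sectors.

\begin{Def}
A \emph{flag} is a pair $(p,\omega)$, where $p$ is a point and $\omega$ is one of these sectors. The flag \emph{lies in} a polygon $W$ if $p+x\in W$ for all small $x\in\omega$. The set of such flags is denoted by $\widehat W$, and we put $\operatorname{pr}(p,\omega)=p$.
\end{Def}

An ultrafilter in the Boolean algebra of subpolygons of $Z$ converges to a point and selects one sector at that point, and these data determine it. So $\widehat Z$ is the Stone space of this algebra. It is compact and Hausdorff, the sets $\widehat W$ are open and closed, and $\operatorname{pr}$ is continuous. The map $F$ acts on $\widehat Z$ as a homeomorphism that preserves $\omega$.

If $F^k$ fixes a flag, then it is the identity on a small polygon in which that flag lies. By Lemma \ref{negl}, every periodic flag therefore lies in a negligible polygon.

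\begin{Lm}\label{strip}
Suppose that there are no triple points. If the forward $F$-orbit of a flag of $\widehat Z$ projects into a finite union $H$ of parallel lines of $\mathcal L$, then the flag lies in a negligible polygon.
\end{Lm}

\begin{proof}
We may assume that the flag is not periodic. Draw $H$ horizontally, with the sector of the flag pointing into the upper half-plane. Let $\mathcal L_0\subset\mathcal L$ be the finite set of non-horizontal side lines of the polygons $Z\cap V_{ab}$.

Take $x\in H$ on no line of $\mathcal L_0$. If the points just above $x$ belong to $Z$, are translated by $v$, and $x+v\in H$, put $f(x)=x+v$. This defines an injective piecewise translation on a finite union of bounded intervals. It can be extended to an interval exchange.

We use the classical decomposition theorem \cite[\S14.5]{KH}. Up to a finite set, the domain of an interval exchange is a union of finitely many invariant components, each a finite union of intervals. On each component, either the map is periodic or every infinite forward orbit is dense.

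The base points of the orbit of our flag are distinct, so from some moment on they form an infinite $f$-orbit. Its closure $Y$ is therefore a finite union of nondegenerate segments, and contains no interval of periodic points. Up to finite sets, $f$ is defined on $Y$ and $f(Y)=Y$.

Let $E$ be the set of points of $H$ that lie on non-horizontal lines of $\mathcal L$. We claim that all endpoints of $Y$ belong to $E$. If an endpoint $x$ does not, then $f$ is a translation near $x$. By injectivity, $f(x)$ is again an endpoint, and it is also outside $E$. There are finitely many endpoints, so $x$ is periodic, and so are all nearby points. This is a contradiction.

Since there are no triple points, exactly one non-horizontal line $\ell(x)\in\mathcal L$ passes through each $x\in E$. Consequently $\ell(x+v)=\ell(x)+v$ whenever $v\in2\Lambda$ and $x+v\in H$. For a segment $A=[x,y]\subset H$ with ends in $E$, let $A^\varepsilon$ be the trapezoid of height $\varepsilon$ above $A$ bounded by $\ell(x)$ and $\ell(y)$.

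The lines of $\mathcal L_0$ cut $Y$ into segments $A_i$ with ends in $E$. For small $\varepsilon$, each $A_i^\varepsilon$ lies in a single polygon $Z\cap V_{ab}$, because a line of $\mathcal L_0$ through an end $x$ of $A_i$ must be $\ell(x)$. Hence $F(A_i^\varepsilon)=(fA_i)^\varepsilon$. Both the $A_i$ and the $fA_i$ tile $Y$, so $W=\bigcup_iA_i^\varepsilon$ is invariant. It is negligible by Lemma \ref{negl}. Some iterate of our flag lies in $W$, and hence so does the flag itself.
\end{proof}

\begin{Lm}\label{minimal}
Suppose that there are no triple points and that $J(Z)\ne0$. Then there is a nonempty closed $F$-invariant set $K\subset\widehat Z$ such that:
\begin{enumerate}
\item $K$ is minimal and contains no periodic flags;
\item the flags of $K$ whose base points are aperiodic form a residual subset of $K$.
\end{enumerate}
\end{Lm}

\begin{proof}
The open invariant sets $\widehat W$, with $W\subset Z$ negligible, do not cover $\widehat Z$. Otherwise finitely many of them would, and $J(Z)$ would vanish. Let $K$ be a minimal nonempty closed invariant subset of their complement. It contains no periodic flags.

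Let $\ell\in\mathcal L$. If $K\cap\operatorname{pr}^{-1}\ell$ had interior in $K$, then finitely many of its iterates would cover $K$. The set $K$ would project into finitely many lines of $\mathcal L$ parallel to $\ell$, contrary to Lemma \ref{strip}. So the flags with base point on no line of $\mathcal L$ are residual in $K$. Such a base point is not a boundary point. It is not periodic either, since its flag is not.
\end{proof}

\begin{Lm}\label{triple}
A regular polygon has no triple points.
\end{Lm}

\begin{proof}
Let the vertices be the powers of $\zeta=e^{2\pi i/N}$. The line through $\zeta^j$ and $\zeta^{j+1}$ has equation $y_j(z)=1$, where
\[
y_j(z)=\frac{z\zeta^{-j}+\bar z\zeta^{j+1}}{1+\zeta}.
\]
Since $1+\zeta$ divides $1+\zeta^m$ for odd $m$, the function $y_j$ maps $\mathbb Z[\zeta]$ into itself. Thus on any translate of this line by a vector of $2\Lambda$, the value of $y_j$ lies in $1+2\mathbb Z[\zeta]$.

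Suppose that translates of three pairwise non-parallel side lines, numbered $j,k,l$, meet at a point. Put $\xi_1=\zeta^{k-l}$, $\xi_2=\zeta^{l-j}$, $\xi_3=\zeta^{j-k}$. None of these numbers is $\pm1$, and their product is $1$. We have the identities
\begin{gather*}
(\xi_1^{-1}-\xi_1)y_j+(\xi_2^{-1}-\xi_2)y_k+(\xi_3^{-1}-\xi_3)y_l=0,\\
\sum_{m=1}^3(\xi_m^{-1}-\xi_m)=(1-\xi_1)(1-\xi_2)(1-\xi_3).
\end{gather*}
Let $v$ be a valuation of $\mathbb Q(\zeta)$ extending the $2$-adic one, with $v(2)=1$. Evaluating the first identity at the common point and using the second, we get
\begin{equation}\label{val}
\sum_{m=1}^3v(1-\xi_m)\ge1+\min_m v(1-\xi_m^2).
\end{equation}

For a root of unity $\xi\ne1$, the value $v(1-\xi)$ is $2^{1-r}$ if $\xi$ has order $2^r$, and is $0$ if its order is not a power of two. At most one $\xi_m$ has order $4$, since otherwise the third would be $\pm1$. So the left side of \eqref{val} is at most $\frac12+\frac14+\frac14=1$. Equality requires the orders $4,8,8$, and in that case the right side exceeds $1$. Hence \eqref{val} is impossible.
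\end{proof}

\section{Self-similarity}

Number the sides of a regular polygon $S$ counterclockwise. A point \emph{sees} a side if the line of that side strictly separates it from the interior of $S$. The sides seen by a point are consecutive. Let $S[i,r]$ be the open cell of points that see exactly the sides $i,\dots,i+r-1$. For $j=i\pm1$, let $C_S(i,j)$ be the open cone of points that see side $i$ and lie strictly on the inner side of side $j$.

Let $\gamma$ be the regular $N$-gon whose $j$-th side is $[\zeta^j,\zeta^{j+1}]$. Identify points that differ by a rotational symmetry of $\gamma$. Then $T$ induces a map $T'$ of the cone $V=V_1=C_\gamma(-1,0)$, as in \cite{R18}. Aperiodic points of $T'$ are aperiodic for $T$. A point of $T'$-period $h$ has $T$-period between $h$ and $Nh$.

We use the coordinate $q$ given by $p=1-iq$. Then $V=\{|\arg q|<\pi/N\}$. If $Tp\in V_{\zeta^r}$, the image $q'=T'q$ satisfies $1-iq'=\zeta^{-r}(1+iq)$. Thus
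\begin{equation}\label{rot}
T'=\rho_r\quad\text{on}\quad\alpha_r=V\cap\rho_r^{-1}V,
\end{equation}
where $\rho_r$ is the rotation through $\pi-2\pi r/N$ about the point $\tan(\pi r/N)$. Complex conjugation of $q$ conjugates $\rho_r$ to its inverse. Also $\rho_rV=C_\gamma(-r,-r-1)$. For $r=1,2$ this gives
\begin{equation}\label{cell}
\rho_r\alpha_r=\overline{\alpha_r}=\gamma[-r,r].
\end{equation}
A bar always denotes complex conjugation. The \emph{code} of an orbit is the sequence of indices of the sets $\alpha_r$ that it visits.

From now on $n\ge9$ and $n\equiv1\pmod4$. The symbols $V$, $T'$, $\rho_r$, $\alpha_r$ refer to $N=2n$. Put
\[
\delta=\frac\pi{2n},\qquad \Gamma(q)=\lambda\bar q,\qquad m_1=\frac{3(n-1)}2,\qquad m_2=n-2 .
\]

\begin{Lm}\label{self}
\begin{enumerate}
\item For $r=1,2$, the code of every point of $\Gamma\alpha_r$ begins with the word $\sigma(r)=1\,2^{m_r}\,1$, and $T'^{\,m_r+2}\circ\Gamma=\Gamma\circ T'$ on $\alpha_r$.
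\item The sets $T'^{\,j}\Gamma\alpha_r$, where $r=1,2$ and $0\le j<m_r+2$, are pairwise disjoint. The closure of one of them lies in $\alpha_2$.
\end{enumerate}
\end{Lm}

\begin{proof}
Let $S$ be the regular $2n$-gon with centre $\tan2\delta$ and inradius $\tan2\delta\sin\delta$, whose side $j$ has outer normal of argument $-\pi/2-\delta+2j\delta$. Its circumradius is $\lambda$. The cone $V$ is bounded by the lines of sides $0$ and $n+1$. Conjugation takes side $j$ to side $n+1-j$, and $\rho_2$ takes side $j$ to side $j+n-2$. By \eqref{rot}, $\alpha_2$ is the set of points strictly on the inner side of the four sides
\begin{equation}\label{bad}
0,\quad3,\quad n+1,\quad n+2 .
\end{equation}

The common vertex of sides $-1$ and $0$ is
\[
\tan2\delta-i\lambda e^{-2i\delta}=2\sin\delta\,e^{-i\delta}=\rho_1(0).
\]
The boundary rays of $\rho_1V$ have arguments $\pi-\delta$ and $\pi-3\delta$. Therefore $\rho_1V=C_S(-1,0)$. It follows that $q\mapsto\rho_1(\lambda q)$ is the similarity taking $\gamma$ to $S$ and preserving the numbering of the sides. From \eqref{cell} and its conjugate we obtain
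\begin{equation}\label{inout}
\rho_1(\Gamma\alpha_r)=S[-r,r],\qquad \rho_1^{-1}(\lambda\alpha_r)=S[n+2,r].
\end{equation}

Next we follow side $-1$ under $\rho_2$. Since $n-2$ is coprime to $2n$, the index $-1+m(n-2)$ takes every value modulo $2n$ exactly once for $0\le m<2n$. Using $n\equiv1\pmod4$, we find the following times.
\[
\begin{array}{c|ccccc}
\text{side}&-2&n+2&0&3&n+1\\ \hline
m&(n+1)/2&3(n-1)/2&(3n-1)/2&2n-2&2n-1
\end{array}
\]
So side $-1$ first reaches the list \eqref{bad} after $m_1$ steps. Side $-2$ first reaches it after $m_1-(n+1)/2=m_2$ steps. Both arrive at side $n+2$. Hence
\[
\rho_2^mS[-r,r]\subset\alpha_2\quad(0\le m<m_r),\qquad \rho_2^{m_r}S[-r,r]=S[n+2,r].
\]
In particular, all these cells lie in $V$. By \eqref{rot} and \eqref{inout}, both $\Gamma\alpha_r$ and $S[n+2,r]$ lie in $\alpha_1$. This proves the claim about the code.

The map $\rho_1\rho_2^{m_r}\rho_1$ takes $\Gamma\alpha_r$ onto $\lambda\alpha_r$. In units of $2\delta$, its rotation angle is $2(n-1)+(n+2+r)\equiv n+r\pmod{2n}$. The map $\Gamma\rho_r\Gamma^{-1}$ has the same angle, and it takes the bounded set $\Gamma\alpha_r$ onto the same image. The two maps therefore coincide, which proves part 1.

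The triangle $\alpha_1$ has base $[0,2\sin\delta\,e^{i\delta}]$ and base angles $2\delta$. The set $\alpha_2$ lies in the triangle cut from $V$ by the line of side $3$. The nonzero vertices of that triangle have moduli $\sin3\delta/\cos2\delta$ and $\sin2\delta/\cos3\delta$. As $\delta\le\pi/18$, we get
\begin{equation}\label{size}
|q|<4\sin\delta\quad\text{on }\alpha_1\cup\alpha_2,\qquad\text{and}\qquad\lambda<\tfrac14 .
\end{equation}
So the sets $\Gamma\alpha_r$ lie within distance $\sin\delta$ of $0$, and the cells $S[n+2,r]$ lie within distance $\sin\delta$ of $2\sin\delta\,e^{i\delta}$. These four subsets of $\alpha_1$ are thus disjoint. The other sets in part 2 are distinct cells of $S$ contained in $\alpha_2$.

One of them is the triangle $\rho_2^2S[-1,1]=S[-5,1]$. Its closure meets only the side lines $-6,-5,-4$, none of which is listed in \eqref{bad}. So this closure lies in $\alpha_2$.
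\end{proof}

\begin{Lm}\label{odd}
Let $T''$ be the induced map \eqref{rot} for the regular $n$-gon. There is a similarity $\Phi$ such that $T''^{\,n-2-r}\circ\Phi=\Phi\circ T'$ on $\alpha_r$, for $r=1,2$.
\end{Lm}

\begin{proof}
The map $T''$ acts in the cone $V''=\{|\arg q|<2\delta\}$. Its branches with indices $(n-1)/2$ and $(n-3)/2$ are the rotation $A$ through $2\delta$ about $\cot\delta$ and the rotation $B$ through $6\delta$ about $\cot3\delta$.

Now let $S$ be the regular $2n$-gon with centre $\cot\delta$ and circumradius $2\cos\delta$, whose side $j$ has outer normal of argument $-\pi/2-2\delta+2j\delta$. The cone $V''$ is bounded by the lines of sides $0$ and $n+2$, and $A$ raises indices by one. So $T''=A$ on every cell that sees none of the sides $-1,0,n+1,n+2$.

The common vertex of sides $-1$ and $0$ is
\[
p=\cot\delta-2i\cos\delta\,e^{-3i\delta}=\cot3\delta+2\cos\delta\cot3\delta\,e^{-3i\delta}.
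\]
Hence $Bp=\bar p$, which is the common vertex $A^{n+3}p$ of sides $n+2$ and $n+3$. Comparing angles, we get $B=A^{n+3}\iota$, where $\iota$ is the half-turn about $p$.

Let $\Phi$ take the $2n$-gonal table to $S$, preserving the numbering of the sides. Then $\Phi\rho_r\Phi^{-1}=A^{-r}\iota=A^{n-3-r}B$. By \eqref{cell}, $B\Phi\alpha_r=S[n+3,r]\subset V''$.

We also have $\Phi\alpha_r\subset V''$. Indeed, this set lies in $C_S(-1,0)$, and by \eqref{size} it is within distance $4\sin2\delta$ of $p$. The distance from $p$ to the line of side $n+2$ is larger: it equals $|p|\sin4\delta$, and $|p|=\cos3\delta/\sin\delta>4$. Therefore $T''=B$ on $\Phi\alpha_r$.

For $0\le j<n-3-r$, the cell $S[n+3+j,r]$ sees only sides with indices from $n+3$ to $2n-2$. So the next $n-3-r$ steps are all given by $A$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T3}}

We begin with Theorem \ref{T3}. Take $Z$ from Lemma \ref{neck}, and use Lemma \ref{nonzero} to choose $\mathbf n$ with $J(Z)\ne0$.

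\emph{Part 1.} If the periods in $Z$ are bounded, then the periodic points form a polygon on which a power of $F$ is the identity. By Lemma \ref{negl}, this polygon is not all of $Z$. Its complement in $Z$ has positive area, and almost every point of the complement is aperiodic.

\emph{Part 2.} Take $K$ from Lemma \ref{minimal}, and an $F$-invariant Radon probability measure on $K$. By minimality, this measure is positive on every nonempty open subset of $K$. Let $\nu$ be its projection to the plane.

Suppose that closed sets $E_1,E_2,\dots$ cover the aperiodic points of $Z$. By Lemma \ref{minimal} and Baire's theorem, some $K\cap\operatorname{pr}^{-1}E_i$ has interior in $K$. Hence
\begin{equation}\label{pos}
\nu(E_i)>0\quad\text{for some }i .
\end{equation}
The fibres of $\operatorname{pr}$ are finite and $K$ has no periodic flags, so $\nu$ has no atoms. By \eqref{pos}, the set of aperiodic points of $Z$ is uncountable. Being a Borel set, it has the cardinality of the continuum. Each orbit is countable, so there is a continuum of aperiodic orbits.

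\emph{Part 3.} We use the link between recurrence and dimension going back to Boshernitzan \cite{Bos}. After an affine change of coordinates, the coordinates of the vertices are algebraic integers in a real field of degree $d\ge2$.

For $x\in K$ and $k\ge1$, the vector $\operatorname{pr}F^kx-\operatorname{pr}x$ is nonzero. It is a sum of $k$ vectors of the form $2(b-a)$. One of its coordinates is a nonzero algebraic integer, all of whose conjugates are at most $Ck$ in modulus. The norm of this integer is at least $1$ in modulus, so
\[
|\operatorname{pr}F^kx-\operatorname{pr}x|\ge(Ck)^{1-d}.
\]
Let $B$ be a disc of radius $r$, and put $s=1/(d-1)$. By this estimate, the sets $F^k(K\cap\operatorname{pr}^{-1}B)$ with $0\le k<cr^{-s}$ are pairwise disjoint, for some constant $c>0$. Thus $\nu(B)\le r^s/c$.

Consequently every set of positive $\nu$-measure has positive $s$-dimensional Hausdorff measure. Together with \eqref{pos}, this proves the statement about closed covers, and in particular the bound for the closure. The packing dimension of a set is the infimum, over its countable covers by compact sets, of the supremum of their upper box dimensions \cite[Ch.~3]{Fal}. So it too is at least $s$.

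\emph{The last assertion.} Suppose that the vertices of $D$ lie in $\mathbb Q^2$. Choose one side vector $e_j$ of $D$ in each direction. The sides of $\gamma$ in that direction are $\frac12(1+s_j)e_j$ and $-\frac12(1-s_j)e_j$, where $|s_j|\le1$. Since $\gamma$ closes up, $\sum s_je_j=0$. The number $s_j$ is rational unless these two sides are nonzero and incommensurable. If this exception can occur for at most two indices, the relation forces all $s_j$ to be rational. Then $\gamma$ is rational. This completes the proof of Theorem \ref{T3}.

Now let $\gamma$ be a regular $N$-gon, $N\ne3,4,6$. It is quasi-rational by symmetry, and its parallel sides are equal. It is not rational, because $\Lambda$ has rank $\varphi(N)>2$. It has no triple points by Lemma \ref{triple}. In the basis $1,\zeta$, its vertices have coordinates in $\mathbb Q(\cos\frac{2\pi}N)$, a field of degree $\varphi(N)/2$. So Theorem \ref{T1} follows from Theorem \ref{T3}. \qed

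\section{Proof of Theorem \ref{T2}}

By Lemma \ref{odd}, it is enough to treat $N=2n$, using only orbits that stay in $\alpha_1\cup\alpha_2$. Indeed, $\Phi$ takes such aperiodic points to aperiodic points and changes periods by a bounded factor.

The substitution $\sigma$ of Lemma \ref{self} has the matrix
\[
M=\begin{pmatrix}2&2\\ m_1&m_2\end{pmatrix},
\]
whose entry $M_{tr}$ counts the letters $t$ in $\sigma(r)$. Its eigenvalues are $n+1$ and $-1$. The vector $(w_1,w_2)=(2,n-1)$ satisfies $Mw=(n+1)w$. The lengths $h_k(r)$ of the words $\sigma^k(r)$ are comparable to $(n+1)^k$. For example,
\[
h_k(2)=\frac{(n+1)^{k+1}+(-1)^k}{n+2}.
\]

Call the sets $T'^{\,j}\Gamma^k\alpha_r$, $0\le j<h_k(r)$, the \emph{floors} of level $k$ and type $r$. By part 1 of Lemma \ref{self}, the floors of level $k+1$ are the images of the floors of level $k$ under the similarities $T'^{\,j}\Gamma|_{\alpha_t}$, where $t=1,2$ and $0\le j<m_t+2$. Induction and part 2 of that lemma give the following facts.
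\begin{itemize}
\item The floors of level $k$ are pairwise disjoint, and those of type $r$ are congruent to $\lambda^k\alpha_r$.
\item A floor of type $t$ contains exactly $M_{tr}$ floors of the next level and type $r$.
\item A floor of type $2$ contains the closure of a floor of the next level.
\end{itemize}

Let $S$ be the open polygon from the proof of Lemma \ref{self}. It lies in $\alpha_2$ and is preserved by $\rho_2$. So $\Gamma^kS$ first returns to itself after $h_k(2)$ steps, by a rotation of order $2n$. The polygons $\Gamma^kS$ converge to the vertex $q=0$ of the table. This proves part 2 of the theorem.

The floors form a graph-directed construction in the sense of \cite{MW}, and we estimate its dimension directly. Give each floor of level $k$ and type $r$ the mass $w_r(n+1)^{-k}$. Since $Mw=(n+1)w$, these masses define a measure on the set of nested sequences of floors. The closures of the floors in such a sequence have exactly one common point. Let $\nu$ be the resulting measure in the plane.

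By comparison of areas, a disc of radius $\lambda^k$ meets the closures of a bounded number of floors of level $k$. Hence every disc of radius $r$ has $\nu$-measure at most $Cr^s$, where $s=\log(n+1)/\log(1/\lambda)$.

It remains to see that $\nu$-almost every point is aperiodic. In any two consecutive steps, with conditional probability bounded away from zero, a nested sequence passes to a floor whose closure lies in the preceding floor. Almost surely this happens infinitely often, and then the limit point lies in every open floor of its sequence.

The floors of level $k$ with $j<k$ or $j\ge h_k(r)-k$ have total mass $O(k(n+1)^{-k})$. By the Borel--Cantelli lemma, almost every point $q$ avoids them for all large $k$. For such $k$, the iterates $T'^{\,i}q$ with $|i|\le k$ are defined and lie in different floors. So $q$ is aperiodic.

The aperiodic points therefore have positive $s$-dimensional Hausdorff measure. Finally, $\lambda>\pi^2/(2n^2)>(n+1)^{-2}$, which gives $s>1/2$. \qed

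\end{document}
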